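\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{{\mathbb{Z}^d}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Finite entropy at the uniform measure]{Multidimensional cellular automata with finite topological entropy and positive entropy at the uniform measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shereshevsky conjectured that a cellular automaton (CA) over $\ZD$, $d>1$, has zero or infinite topological entropy. Meyerovitch gave a counterexample whose entropy is carried by a null set of configurations. He asked whether a surjective CA with finite topological entropy can have positive entropy for the uniform Bernoulli measure $\mu$. We prove that for every $d>1$ and every alphabet with at least two symbols there is a reversible CA with $0<h_\mu\le\htop<\infty$. The proof constructs a reversible CA which exactly simulates an infinite hierarchy of machines, starting from random noise. We also answer Meyerovitch's question on other groups: every infinite finitely generated group carries a CA with finite nonzero topological entropy.
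\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton updates infinitely many cells in parallel by a single local rule. Its entropy is the number of bits per unit of time that an observer of a large finite window has to write down. In dimension two or more, an automaton which carries information along one route can usually carry it along infinitely many parallel routes, and then the entropy is infinite. This led to Shereshevsky's conjecture that zero and infinity are the only possible values.

Meyerovitch \cite{Mey} disproved the conjecture using Kari's aperiodic tiles \cite{Kari}, which force every long route to fill space. His automaton is surjective, so it preserves the uniform Bernoulli measure $\mu$. However, a random configuration contains no infinite correctly tiled route, and the entropy with respect to $\mu$ is zero. So the intuition behind the conjecture could still have been right for typical configurations, and he asked:

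\begin{question}[{\cite[Question 6.2]{Mey}}]\label{q:main}
Can a surjective CA over $\ZZ^2$ have finite topological entropy and positive entropy with respect to $\mu$?
\end{question}

Our main result, theorem \ref{thm:main}, is that it can. The automaton can be taken reversible, in any dimension $d\ge2$ and on any alphabet with at least two symbols.

The difficulty is that the two requirements pull in opposite directions. Known ways of making the topological entropy finite rely on long range order. But under $\mu$ the cells are independent at all times. So the automaton cannot build a pattern, clear a register or synchronize two clocks. Our automaton does none of these things. It simulates a slower and sparser machine, which simulates another one, and so on. Every simulation is exact whatever the registers contain, because all auxiliary memory is borrowed and later restored. A site of each machine handles a bounded number of bits per unit of time, and this bounds the topological entropy. With positive probability the hierarchy above the origin is infinite, and it feeds the origin with fresh bits at a constant rate.

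Section \ref{sec:background} contains definitions, two tools from computer science, and earlier work. In section \ref{sec:main} we define the automaton and estimate its entropies, assuming a simulation result which is proved in section \ref{sec:sim}. In section \ref{sec:groups} we determine the countable groups for which Shereshevsky's dichotomy holds, answering \cite[Question 6.3]{Mey}. The last section lists some questions.

\section{Preliminaries and background}\label{sec:background}

\subsection{Cellular automata and their entropies}
Let $A$ be a finite set and $\GG$ a countable group. A \emph{CA} is a continuous map $T:A^\GG\to A^\GG$ which commutes with translations. It is \emph{reversible} if it is bijective. For finite $F\subset\GG$, the \emph{trace} of length $t$ of a configuration $\omega$ is $((T^i\omega)_F)_{0\le i<t}$. If $N(F,t)$ is the number of traces, then
$$\htop(T)=\sup_F\lim_{t\to\infty}\tfrac1t\log N(F,t).$$
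If $T$ preserves the uniform product measure $\mu$, then $h_\mu(T)$ is defined in the same way, with the Shannon entropy of the trace in place of $\log N(F,t)$. Thus $h_\mu(T)\le\htop(T)$.

Logarithms are to base $2$. On $\mathbb R^d$ we use the maximum norm, and $B(z,t)$ is the closed cube of radius $t$ around $z$. The dimension $d\ge2$ is fixed, and constants in $O(\cdot)$ depend only on $d$. Bit strings are added coordinatewise modulo $2$, unless they are said to represent numbers.

\subsection{Reversible circuits}
A \emph{circuit} is a locally finite directed graph in space-time $\ZD\times\ZZ$. Its edges, called wires, go forward in time, have bounded length and duration, and carry bit strings of specified lengths. Each vertex is labeled by a bijection from its inputs to its outputs. A \emph{run} is a consistent assignment of values to all wires.

The bits on the wires which cross time $-1/2$ are arbitrary and determine the run. A random run is \emph{uniform} if these bits are independent and unbiased. Two runs are \emph{homoclinic} if they differ in finitely many of these bits, or equivalently on finitely many wires in each bounded time interval.

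We use two elementary facts about the uniform measure on $\{0,1\}^I$, for countable $I$. It is the only probability measure invariant under the flip of each coordinate. And it is preserved by any Borel involution which changes finitely many coordinates of each point, as one sees by splitting the space according to the set of changed coordinates.

\subsection{Borrowed memory and symmetry breaking}
An \emph{elementary gate} is a bijection acting on three bits. A flip of one bit, conditioned on the values of $m$ others, is a product of $m^{O(1)}$ elementary gates, given one extra bit which may have any value and is restored \cite{Bar}. Hence the same holds for adding a constant, or one binary number, to another number modulo $2^m$.

The next lemma belongs to the theory of catalytic computation \cite{BC,BCKLS}. The use of exponential memory to get a constant number of calls goes back to Potechin \cite{Pot}; see also Cook and Mertz \cite{CM}.

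\begin{lem}\label{lem:cat}
Let $\Lambda$ be a product of cyclic $2$-groups and let $f:\Lambda\to\{0,1\}^m$. Suppose an operation $Q$ adds an unknown element $\lambda$ to a register $y\in\Lambda$. There is a sequence of elementary gates and eight calls to $Q^{\pm1}$ which adds $f(\lambda)$ to a register $z$ and restores all other registers, whatever their contents. It can be written down from the table of $f$ in time polynomial in $|\Lambda|$ and $m$.
\end{lem}

\begin{proof}
Use an array $\alpha\in\{0,1\}^\Lambda$, and let $M$ translate this array by the current value of $y$. The sequence $M^{-1},Q,M,Q^{-1}$ translates it by $\lambda$. Conjugating the flip of $\alpha(0)$ by this sequence gives the flip $J$ of $\alpha(\lambda)$, with four calls. Let $P$ add $\sum_w\alpha(w)f(w)$ to $z$. Then $P,J,P,J$ has the required effect. Both $M$ and $P$ are products of polynomially many conditioned flips.
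\end{proof}

The pattern of calls does not depend on $f$. So several functions, each depending on its own set of coordinates of $\lambda$, can share the same eight calls. Each needs only an array indexed by the values of its own coordinates.

We also use the following theorem \cite{CV,GPS,Lin}. Here $\log^*q$ is the number of logarithms needed to bring $q$ down to at most $1$.

\begin{thm}\label{thm:CV}
Fix $k$. Given a proper coloring with $q\ge2$ colors of a graph of degree at most $k$, one can compute a proper coloring with $k+1$ colors, and a maximal independent set, in $O_k(\log^*q)$ rounds. In each round a vertex reads the states of its neighbors and computes for a time polynomial in $\log q$.
\end{thm}

\subsection{Earlier work on the entropy problem}
Shereshevsky \cite{She} showed that no CA over $\ZD$, $d>1$, is forward expansive. Morris and Ward \cite{MW} proved his conjecture for linear CA, and Lakshtanov and Langvagen \cite{LL} proved it for CA with a spaceship. After the counterexample of \cite{Mey}, the possible topological entropies of general CA were characterized by Hochman \cite{Hoc} for $d\ge3$ and by Guillon and Zinoviadis \cite{GZ} for $d=2$. Jalonen and Kari \cite{JK} obtained a reversible CA with finite nonzero topological entropy, again from Kari's tiles. This answered \cite[Question 6.1]{Mey}.

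The closest earlier result on question \ref{q:main} is an example of Peled, reported in \cite{Mey}. It is a surjective CA with $0<h_\mu<\infty$, but its topological entropy is infinite.

From \cite{Kari,Mey} we take the idea of transmitting information by repeated addition. Self-simulation comes from the work of G\'acs \cite{Gacs} and of Durand, Romashchenko and Shen \cite{DRS}, and so does the multiscale argument in lemma \ref{lem:good}. Zinoviadis \cite{Zin} developed reversible self-simulation on a set of well-formed configurations. In these works ill-formed configurations are either repaired or forbidden. Neither option is available here.

\section{Reversible $\ZD$ CA with finite nonzero entropies}\label{sec:main}

\subsection{Networks}
The construction has levels $n=0,1,\ldots$. It uses a sequence of integers $\nu_n$, defined in section \ref{sub:gates}, with $\nu_{n+1}\in\{\nu_n,\nu_n+1\}$. Each value $\nu$ occurs at most $2^{c_0\nu}$ times, where $c_0=O(1)$. The first term $\nu_0$ is large, and $o(\cdot)$ refers to $\nu\to\infty$.

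When $n$ is fixed we omit it, and a prime denotes level $n+1$. Let $r=\lfloor\log\log\log\nu\rfloor$, let $a$ be the largest power of $2$ with $a^6\le r$, and put
\begin{equation}\label{eq:par}
R=2^r,\qquad p=a^2R,\qquad S=(R/a)^2.
\end{equation}
Each level has a length scale $D$, a time scale $\tau$ and a word length $W$, with
$$D'=RD,\qquad \tau'=S\tau,\qquad W'=SW.$$
Here $D_0$ is a power of $2$ and $\tau_0=1$. Note that $W_n/\tau_n=W_0$ for all $n$.

Let $\Delta=2\cdot401^d+1$. A \emph{frame} of level $n$ consists of the following data.
\begin{enumerate}
\item A set $V\subset\ZD$ of \emph{sites}, possibly empty, at mutual distances at least $D$.
\item Permutations $\pi_1=\mathrm{id},\pi_2,\ldots,\pi_\Delta$ of $V$ which move sites by at most $200D$. Any two sites at distance at most $100D$ are related by some $\pi_i$. Each site has \emph{ports} $\pm1,\ldots,\pm\Delta$, and an \emph{edge} joins port $+i$ of $x$ to port $-i$ of $\pi_ix$. Distance in this graph is counted in \emph{hops}.
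\item Integers $t(x,0)\in[0,2p\tau)$. \emph{Step} $k\in\ZZ$ of $x$ occurs at time $t(x,k)=t(x,0)+k\tau$.
\item For each edge, from $x$ to $y=\pi_ix$, an integer \emph{delay} $\delta$ with
$$3\tau\le t(y,k+\delta)-t(x,k)\le5\tau.$$
The delay in the opposite direction is $8-\delta$, and it satisfies the same bounds. Loops have delay $4$.
\end{enumerate}

A frame defines a circuit whose vertices are the steps. Each site has $O(p)$ registers, each holding a \emph{word} of $W$ bits. Each port has four registers, one in each of four \emph{layers}: control, link, first stream and second stream. After step $k$, the word in a port register leaves along the edge. It fills the matching register at the other end for step $k+\delta$, where $\delta$ is the delay in that direction. So each layer of an edge holds eight words. The other registers keep their contents until the next step.

Step $k$ of $x$ is a bijection of the register contents, defined in section \ref{sec:sim}. It depends only on $n$, on $k$ modulo $2p$, on the delays at $x$ modulo $2p$, and on the vectors $\pi_i^{\pm1}x-x$.

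The control layer and two more registers at each site evolve independently of the rest. Their part of a run is the \emph{control run}. It includes $r\nu$ bits at each site which never change, called the \emph{priority} of the site.

The \emph{stream} $s_x$ of $x$ is the sequence of words which leave port $+1$ of $x$ in the second stream layer. It lies in the compact group $\Gamma=(\{0,1\}^W)^\ZZ$. A nontrivial character $\chi$ of $\Gamma$ is the parity of a finite nonempty set of bits. We let $\spn\chi$ be $\tau$ times the difference between the last and the first step involved.

A point $z\in D\ZD$ is \emph{bad} if it is at distance more than $9D$ from $V$. The \emph{record} of a run in a region $\Omega$ during a time interval lists the frame data at the sites of $\Omega$, and their register contents before and after each step in the interval.

\begin{prop}\label{prop:sim}
Let $\nu_0$ be large, and let $W_0-\log D_0$ be large in terms of $\nu_0$. The steps can be defined so that the following holds for every $n$ and every frame $\FF$ of level $n$.

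Each control run $\kappa$ on $\FF$ determines a frame $\FF'$ of level $n+1$ and a countable set $I$. The runs $\xi$ on $\FF$ are in Borel bijection with the triples $(\kappa,\zeta,\xi')$, where $\zeta\in\{0,1\}^I$ and $\xi'$ is a run on $\FF'$. For fixed $\kappa$, flipping a bit of $\zeta$, or replacing $\xi'$ by a homoclinic run, replaces $\xi$ by a homoclinic run. Moreover:
\begin{enumerate}
\item[(a)] There is a constant $C_n$ such that, for all $x\in\ZD$ and $t_1<t_2$, the record of $\xi'$ in $B(x,5000D')$ during $[t_1-C_n,t_2+C_n]$ leaves at most $C_n$ possibilities for the record of $\xi$ at $x$ during $[t_1,t_2]$.
\item[(b)] If $z$ is bad for $\FF'$, then $B(z,2000D')$ contains either two sites of $\FF$ with equal priorities, or two bad points of $\FF$ at distance more than $10^4D$.
\item[(c)] Let $x\in V$ be within $20R$ hops of $V'$, which is a subset of $V$. Then $\kappa$ determines a \emph{parent} $U\in V'$ with $|U-x|\le4000D'$, and a continuous surjective homomorphism $\Phi:\Gamma\to\Gamma'$ with finite kernel, such that $s_U=\Phi s_x$. For fixed $\kappa,\xi'$ and uniform $\zeta$, the stream $s_x$ is uniform on $\Phi^{-1}(s_U)$. Every nontrivial character $\chi$ of $\Gamma'$ satisfies
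$$\spn(\chi\circ\Phi)\ge\spn\chi+\tau'.$$
\end{enumerate}
\end{prop}

We assume this proposition until section \ref{sec:sim}.

\subsection{The automaton}
Let $A$ contain the symbols $0$ and $1$. Call a cell $u$ \emph{free} in $\omega\in A^\ZD$ if $\omega_u\in\{0,1\}$, all cells at distance $1$ from $u$ hold $1$, and all cells at distance $2$ hold $0$.

Suppose $0<|u-v|\le2$. Since $d\ge2$, some cell is at distance $2$ from $u$ and at distance $1$ from $v$. So the patterns required around $u$ and $v$ conflict away from $u$ and $v$. It follows that changing the bits in free cells does not change the set of free cells. The \emph{background} of $\omega$ is obtained by replacing these bits with a new symbol. Under $\mu$, given the background, the free bits are independent and unbiased.

Fix a large $\nu_0$, then a very large $D_0$, and put $W_0=\lceil\sqrt{D_0}\,\rceil$. A site of level $0$ will store a counter modulo $2p_0$, its registers other than port registers, and a queue of four words for each port register. This takes $M=O(p_0W_0)$ bits.

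The \emph{color} of a cell $u$ is the background pattern in $B(u,D_0)$. Call $u$ \emph{eligible} if no other cell of $B(u,1000D_0)$ has its color and $B(u,D_0/3)$ contains at least $M$ free cells. Going through the colors in a fixed order, choose greedily a maximal set $V_0$ of eligible cells at mutual distances at least $D_0$. Join the sites at distance at most $100D_0$. Color these edges properly with $2,\ldots,\Delta$, going greedily through the pairs of endpoint colors. Let $\pi_i$ exchange the ends of the edges of color $i$. All of this is a local function of the background.

Each $x\in V_0$ stores its data in the first $M$ free cells of $B(x,D_0/3)$, in lexicographic order. The map $T$ acts at every site as follows. It takes the front words of the queues as the port registers, and performs the step whose number is shown by the counter. It then appends the outgoing words to the queues at the other ends of the edges, and increments the counter. No other cell changes.

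Let $t(x,0)$ be the first nonnegative time at which the counter of $x$ is zero. The edge from $x$ to $y$ has delay $4+t(x,0)-t(y,0)$, whose residue modulo $2p_0$ can be read from the counters at any time. Thus $T$ is a reversible CA, and it preserves $\mu$.

A configuration is the same as a background, the unused free bits, the counters, and a run $\xi_0$ on the resulting frame $\FF_0$. Applying proposition \ref{prop:sim} repeatedly, we get frames $\FF_n$ and runs $\xi_n=(\kappa_n,\zeta_n,\xi_{n+1})$.

\subsection{Entropy estimates}

\begin{lem}\label{lem:upper}
$\htop(T)=O(W_0)$.
\end{lem}

\begin{proof}
Fix a finite $F$. In this proof ``bounded'' means bounded independently of $t$. Up to boundedly many possibilities, the trace of length $t$ on $F$ is determined by the record of $\xi_0$ in some cube $B(0,b_0)$ during $[-4,t+4]$.

Put $b_{n+1}=b_n+5000D_{n+1}$, and fix $n$ so large that $b_n\le6000D_n$. By (a), applied $n$ times, the trace is determined up to boundedly many possibilities by the record of $\xi_n$ in $B(0,6000D_n)$, during an interval whose length exceeds $t$ by a bounded amount.

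This cube contains $O(1)$ sites of level $n$. Their record is determined by the frame data, the initial register contents and the incoming words. So $\log N(F,t)$ is at most $O(W_nt/\tau_n)=O(W_0t)$ plus a bounded term.
\end{proof}

\begin{lem}\label{lem:uniform}
Under $\mu$, given the background, $\FF_0$ and $\kappa_0,\ldots,\kappa_n$, the pair $(\zeta_n,\xi_{n+1})$ is uniform.
\end{lem}

\begin{proof}
Given the background, $\FF_0$ and $\kappa_0,\ldots,\kappa_{n-1}$, the run $\xi_n$ is uniform. This is clear for $n=0$, and otherwise it holds by induction. Flipping a bit of $\zeta_n$, or a bit of $\xi_{n+1}$ at time $-1/2$, is a Borel involution which fixes $\kappa_n$ and sends $\xi_n$ to a homoclinic run. So the conditional law of $(\zeta_n,\xi_{n+1})$ is invariant under all flips.
\end{proof}

\begin{lem}\label{lem:good}
With probability at least $1/2$, for every $n$ the cube $B(0,20D_{n+1})$ contains no bad point of $\FF_n$.
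\end{lem}

\begin{proof}
A bad point of $\FF_0$ is not eligible. Let $\beta_0$ be the probability that a cell is not eligible. The background is a finitely dependent random field in which free cells have positive density. Two given cells have different background symbols with probability bounded away from zero. Hence two given cells have the same color with probability exponentially small in $D_0^d$, and $\beta_0\to0$ as $D_0\to\infty$.

Iterating (b), a bad point $z$ of level $n$ gives a finite tree with root $(n,z)$. An inner vertex $(j+1,y)$ has two children $(j,y_1),(j,y_2)$, with $y_i\in D_j\ZD\cap B(y,2000D_{j+1})$ and $|y_1-y_2|>10^4D_j$. A leaf $(0,y)$ asserts that $y$ is not eligible. A leaf $(j+1,y)$ asserts that two sites of level $j$ in $B(y,2000D_{j+1})$ have equal priorities.

The assertions below a vertex $(j,y)$ concern only the cube $B(y,2100D_j)$. So different leaves concern disjoint cubes. In particular the assertions of the leaves $(0,y)$ are independent. By lemma \ref{lem:uniform}, the priorities of level $j$ are independent and uniform, given the background, $\FF_0$ and the earlier control runs. So, under this conditioning, the assertions of the leaves $(j+1,y)$ are independent, and each has probability at most
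$$\epsilon_j=(4001R_j)^{2d}\,2^{-r_j\nu_j}.$$
Summing over trees, a point of level $n$ is bad with probability at most $\beta_n$, where
$$\beta_{n+1}=\epsilon_n+(4001R_n)^{2d}\beta_n^2 .$$

Let $\eta_n=2^{-(c_0+1)\nu_n}$, and recall that $R_n\le\log\log\nu_n$. If $\nu_0$ is large, then both $\epsilon_n$ and $(4001R_n)^{2d}\eta_n^4$ are at most $\eta_{n+1}^2/2$. If $D_0$ is large, then $\beta_0\le\eta_0^2$. Hence $\beta_n\le\eta_n^2$ for all $n$. The cube $B(0,20D_{n+1})$ contains at most $(41R_n)^d\le1/\eta_n$ points of $D_n\ZD$. Finally $\sum_n\eta_n\le\sum_{\nu\ge\nu_0}2^{-\nu}\le1/2$.
\end{proof}

\begin{lem}\label{lem:lower}
$h_\mu(T)\ge W_0/2$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the $\sigma$-algebra generated by the background, $\FF_0$ and all the $\kappa_n$. The event of lemma \ref{lem:good} belongs to $\mathcal C$, and we work on this event.

Let $x_0$ be the first site of $V_0$ in $B(0,9D_0)$. Suppose $x_n\in V_n$ and $|x_n|\le5000D_n$. There is a site of $V_{n+1}$ in $B(0,9D_{n+1})$. Every point of the segment from $x_n$ to this site is within $10D_n$ of $V_n$, so the two are at most $20R_n$ hops apart. By (c), $x_n$ has a parent $x_{n+1}$, and $|x_{n+1}|\le5000D_{n+1}$. Let $s_n$ be the stream of $x_n$, so that $s_{n+1}=\Phi_ns_n$. The sites $x_n$ and the maps $\Phi_n$ are $\mathcal C$-measurable.

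Let $\chi$ be a nontrivial character of $\Gamma_0$. If $\chi=\chi_n\circ\Phi_{n-1}\circ\cdots\circ\Phi_0$ with $n\ge1$, then $\spn\chi\ge\tau_n$ by (c). So there is a largest $n\ge0$ for which $\chi$ has this form, and $\chi_n$ is nontrivial on $\ker\Phi_n$.

The control runs above level $n$ are determined by $\FF_{n+1}$ and $\xi_{n+1}$. So by (c) and lemma \ref{lem:uniform}, given $\mathcal C$ and $\xi_{n+1}$, the stream $s_n$ is uniform on a coset of $\ker\Phi_n$. Hence $\chi(s_0)=\chi_n(s_n)$ has conditional mean zero given $\mathcal C$.

As this holds for every $\chi$, the bits of $s_0$ are conditionally independent and unbiased. Given $\mathcal C$, the words $s_0(0),\ldots,s_0(t-1)$ can be read from the trace of length $t+2p_0+1$ on a fixed finite set. This trace therefore has entropy at least $tW_0/2$.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} give the main result.

\begin{thm}\label{thm:main}
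For every $d\ge2$ and every finite set $A$ with at least two elements, there is a reversible CA $T:A^\ZD\to A^\ZD$ with
$$0<h_\mu(T)\le\htop(T)<\infty.$$
\end{thm}

\section{Self-simulating networks}\label{sec:sim}

We now prove proposition \ref{prop:sim}. Sections \ref{sub:gates}--\ref{sub:machine} define the steps. They turn each site into a machine whose instructions can be chosen as a function of a large neighborhood. Sections \ref{sub:frame}--\ref{sub:streams} choose the instructions so as to simulate the next level. We use two more parameters,
$$\rho=aR,\qquad\ell=a^5 .$$
A site will be able to see $\rho$ hops away, and to send words $\ell$ hops away.

\subsection{Gates}\label{sub:gates}
A word of level $n+1$ is a tuple of $S$ words of level $n$, called its \emph{components}. Each word has a distinguished substring, its \emph{head}, whose positions are numbered from $0$. At level $0$ the head is the whole word. At level $n+1$ it is the concatenation of the heads of the first two components. So it has length $2^nW_0$ at level $n$.

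Steps are composed of three kinds of gates.

\emph{Word gates} add one register to another, either unconditionally or conditioned on bit $0$ of the head of a third register. Three additions make a swap.

\emph{Displacement gates} read the head of a register as the binary expansion of an element of $\mathbb R/\ZZ$, most significant bit first. They add $\pm v/(1024D')$ to it, where $v$ is a coordinate of one of the vectors $\pi_i^{\pm1}x-x$.

\emph{Head gates} act on the heads of at most $2\Delta+1$ registers. There are $O(1)$ of them:
\begin{itemize}
\item the cyclic rotation of one head by one position, in either direction;
\item the \emph{basic gates}, which are all bijections acting on positions $0,1,2$ of these heads;
\item seven \emph{variables}, whose values depend on the level.
\end{itemize}
An elementary gate on any three of the first $m$ positions is a product of $m^{O(1)}$ rotations and basic gates. We will ensure that
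\begin{equation}\label{eq:size}
\begin{gathered}
\text{each step consists of $O(1)$ word gates,}\\
\text{$O(1)$ displacement gates and $r^{O(1)}$ head gates.}
\end{gathered}
\end{equation}

The variables let a step use a very large circuit as a single gate. The value of a variable is a bijection acting on finitely many initial positions of the heads. These values are produced by a deterministic machine, the \emph{compiler}, which makes one move per level. In a move, each variable is replaced by one of the following: a basic gate, a variable, a product of two such gates, or a variable shifted by one position. A shift towards position $0$ is used only on a gate which does not involve that position. A shift is a conjugation by rotations. Hence each variable of level $n+1$ is a product of $O(1)$ head gates of level $n$, applied to first components.

Two variables always have the form ``add a fixed finite string to the first head''. They serve as two stacks, since pushing and popping are done by shifts and flips of bit $0$. The compiler has finitely many states, and it chooses its move from its state and the first bits of the two strings.

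We take its finite control to be that of a fixed universal Turing machine with polynomial overhead, working on these stacks. The simulated program can order any move on the other five variables. It can also raise a flag, which announces that $r'=r+1$. One of the five variables is used to shift basic gates into position, and two accumulate products. The last two are called $E_1$ and $E_2$.

Section \ref{sub:control} defines, for each $\nu$, two products $E_1^\nu,E_2^\nu$ of shifted basic gates which can be written down in time $2^{O(\nu)}$. At level $0$ we set $E_i=E_i^{\nu_0}$, and we load the stacks with the number $\nu=\nu_0$ and the following program: accumulate $E_1^{\nu+1}$ and $E_2^{\nu+1}$; copy them to $E_1,E_2$ in one move, raising the flag if $r$ increases; increment $\nu$; repeat.

Let $\nu_n$ be the index of the pair held in $E_1,E_2$ at level $n$. Each value $\nu$ lasts for at most $2^{c_0\nu}$ levels, as required. The gates $E^\nu_i$ will depend on the finite control of the compiler but not on its program. So the definition is not circular.

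The number of positions used by the variables grows by at most one per level. Also $\log(1024D_{n+2})\le\log D_0+O((n+1)(r_0+n))$. So the hypothesis on $W_0$ makes the heads of level $n$ long enough for the variables and the displacement gates of levels $n$ and $n+1$.

\subsection{The control layer}\label{sub:control}
The control registers of a site are its $2\Delta$ port registers in the control layer, an \emph{internal} register, and a register $g$ which is restored at the end of each step.

The \emph{label} of $x$ at step $k$ is an element of a product of cyclic $2$-groups. Its coordinates are:
\begin{enumerate}
\item the priority of $x$, divided into $r$ blocks of $\nu$ bits;
\item a \emph{clock} in $\ZZ/R^4\ZZ$, which increases by one at each step;
\item the residue of $k$ modulo $2p$, and the state of the compiler at level $n$;
\item the first bits of the two stacks at level $n$;
\item an estimate of each coordinate $v$ of each vector $\pi_i^{\pm1}x-x$.
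\end{enumerate}
The estimate in (5) is the change, modulo $2^{10r}$, of the number formed by the first $10r$ bits of $g$ when the displacement gate is applied to $g$. It determines $v$ with error at most $1024D/R^9$. From one step to the next, the label increases by a fixed element $e$.

Items (1) and (2) are stored in the internal register. Items (3)--(5) are not stored anywhere, but they can be added to a field $u$ at the beginning of that register, within the limits \eqref{eq:size}. Item (3) is a constant of the step. For (4) and (5), subtract the relevant initial bits of $g$ from $u$, apply the stack or displacement gate to $g$, add the new initial bits to $u$, and undo the gate. The control part of a step is:
$$E_1;\quad\text{add (3)--(5) to }u;\quad E_2;\quad\text{subtract (3)--(5) from }u.$$

A sequence $\gamma$ of ports defines a path from $x$ to a site $\gamma x$, with a total delay $\delta_\gamma$. Short paths can be padded with the loop at port $+1$. The \emph{view} of $x$ at step $k$ lists, for all $\gamma$ of length $\rho$, the label of $\gamma x$ at its step $k+\delta_\gamma$.

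In the \emph{reduced view} the priorities are replaced by the following data. For each pair of paths and each block, we give the first position at which the two blocks differ, if there is one, and the two bits in that position. The reduced view has $2^{O(\rho)}\log\nu\le\nu$ bits.

Summing estimates along a path locates its end relative to $x$, with error less than $D/100$. So the reduced view shows which paths have the same end, and it determines the graph near $x$. If $\gamma x=\gamma'x$, then $|\delta_\gamma-\delta_{\gamma'}|=O(\rho)=o(p)$. So this difference is determined by item (3). Thus the reduced view also determines the delays modulo $2p$, and the clock value at which any nearby site receives a word sent at a given step along a given path.

A \emph{rule} is an algorithm which computes, from $\nu$ and the reduced view of $x$ at step $k$, a string $b_x(k)$ of fixed length $O(1)$, in time at most $2^\nu$. We will specify one rule in sections \ref{sub:frame}--\ref{sub:streams}.

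\begin{lem}\label{lem:control}
Let $L=1000\rho$. For any rule, gates $E_1^\nu,E_2^\nu$ can be written down in time $2^{O(\nu)}$ so that in every run
$$z_x(k+L)=z_x(k)+b_x(k).$$
Here $z_x(k)$ is the content, before step $k$, of a field placed next to $u$. Every control run is periodic, with a period depending only on $n$.
\end{lem}

\begin{proof}
Give each control port a field $(\gamma,j)$, large enough for a label, for each port sequence $\gamma=\gamma_1\ldots\gamma_\rho$ and each $j\le\rho$. At each step, and for each $j<\rho$, swap field $(\gamma,j)$ of port $-\gamma_j$ with field $(\gamma,j+1)$ of port $\gamma_{j+1}$. A value which leaves $x$ in field $(\gamma,1)$ of port $\gamma_1$ then travels to $\gamma x$, turns round, and is back after exactly $8\rho$ steps.

Each site adds its label to the values which turn round there at the far end of their paths. For this, $E_1$ subtracts $u$ from them, and $E_2$ adds $u$ and items (1) and (2). All other operations in this proof, and the increment of the clock, are part of $E_2$.

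Now $x$ can subtract the departing values from a register, and add the returning values $8\rho$ steps later. This adds to the register its view at the step of departure. The view can be subtracted in the same way. A view obtained $j$ steps after step $k$ is converted to the view at step $k$ by subtracting $je$ from each label. So the view at step $k$ can play the role of $\lambda$ in lemma \ref{lem:cat}, with each call lasting $8\rho$ steps.

Each entry of the reduced view depends on at most $2\nu$ bits of the view. So eight calls add the reduced view to a register of $\nu$ bits. Apply lemma \ref{lem:cat} again, with this operation as $Q$ and the rule as $f$. We obtain a procedure with $64$ calls which adds $b_x(k)$ to a field of a workspace. Pad it to last exactly $L$ steps.

The internal register holds $L$ workspaces. At each step the $j$th workspace undergoes the $j$th step of the procedure, and then the workspaces are rotated cyclically. They only read the traveling values, so they do not disturb each other. Let $z$ be the output field of the first workspace. The displayed identity follows.

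There are $2^{O(\rho)}$ tables, each with at most $2^{2\nu}$ entries, which gives the time bound. The labels have period $R^4$. The traveling values, and then the workspaces, are finite systems driven by periodic sequences of bijections. So they are periodic too, with periods bounded in terms of $n$.
\end{proof}

\subsection{Links and instructions}\label{sub:machine}
A \emph{cycle} of a site consists of $p$ consecutive steps, beginning at a multiple of $p$. We now describe the rest of each step.

\emph{Links.} Let $K$ be the least power of $2$ above $(d+1)\ell(2\Delta)^\ell$. Since $\ell\le r^{5/6}$, we have $K=R^{o(1)}$. A \emph{beat} consists of $K$ steps, beginning at a multiple of $K$. The $K$ words sent through a link port in one beat belong to $K$ different \emph{lanes}. The receiver knows the lane of each word from the delay modulo $K$.

Write the delay of an edge from $x$ to $y$ as $qK+q_0$, with $0\le q_0<K$. Words sent by $x$ in its beat $j$ are sent on by $y$ in its beat $j+q+4$. Words sent by $y$ in its beat $j$ are sent on by $x$ in its beat $j-q+4$. Every word arrives before the beat in which it must leave, and waits at most $6K$ steps. It waits in a register reserved for its port and its arrival step modulo $8K$, being swapped in on arrival and swapped out on departure. So a site can connect lanes in any fixed pattern, with $O(1)$ swaps per step.

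As in lemma \ref{lem:control}, we connect the lanes to form $d+1$ closed \emph{rings} along each path $\gamma$ of length $\ell$, from each site $x$ to $\gamma x$ and back. Unused lanes are reflected. A ring holds $8\ell$ words. One revolution takes $8\ell$ beats, which divides a cycle.

The first ring has a \emph{mailbox} of $8\ell$ registers at each end. During the first revolution of each of its own cycles, each end swaps the passing words with the registers of its mailbox. A given place in the ring is therefore swapped alternately with a fixed register at $x$ and a fixed register at $\gamma x$. We call these two registers a \emph{pair}. A word left in one of them appears in the other within three cycles, in a cycle which is determined by the reduced view.

The other $d$ rings have a mailbox only at $x$, and $x$ swaps during the first two revolutions of each cycle. On the $i$th of these rings, each site which sends a word outwards applies to it the displacement gate for the $i$th coordinate of that hop. So a word left in this mailbox is found there in the next cycle, with $(\gamma x-x)_i/(1024D')$ added to its head. We call these rings \emph{adding rings}.

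\emph{Stream buffers.} Each port register of a stream layer has a buffer of $2p$ registers. At step $k$ it is swapped with register $k\bmod2p$ of the buffer. During each cycle one half of the buffer is not accessed, and we call this half \emph{resting}. If the resting halves are permuted in the same way in every cycle, then incoming streams are connected to outgoing streams by that permutation, with a wait of $2p$ steps.

\emph{Instructions.} Let $\Theta=1801^d(1+32\Delta)$. The \emph{memory} of a site consists of its mailboxes, its resting half-buffers, and $\Theta$ \emph{banks} of $p$ registers each. An \emph{instruction} applies a word gate or a head gate to any distinct registers of the memory.

\begin{lem}\label{lem:machine}
The steps can be completed, within the limits \eqref{eq:size}, so that in each cycle each site performs a permutation of its resting half-buffers and up to $\Theta$ instructions, all chosen by the rule. The sequence of gates which makes up a step does not depend on the rule, and it depends on $\nu$ only through $r$.
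\end{lem}

\begin{proof}
We use the second half of the cycle, when nothing else touches the memory. Consider a fixed list of $O(p)$ additions between registers, in which no target is also a source. These are commuting involutions. Assign to each one a step $k$ and a bit of the field $z$. Perform it at step $k$ and again at step $k+L$, each time conditioned on that bit. (The bit is rotated to position $0$ and back.) By lemma \ref{lem:control}, the net effect is to perform exactly the additions selected by the rule. Call this a \emph{round}.

Since $L=o(p)$, any fixed number of rounds fits in half a cycle, with $O(1)$ additions per step. Three rounds perform any chosen family of disjoint swaps, out of a list of $O(p)$ swaps between two disjoint sets of registers. So $O(1)$ rounds permute the half-buffers.

For an instruction, reserve separate registers for each of the $O(1)$ gates. Swap the operands into the registers reserved for the desired gate. Apply every gate to its own reserved registers, and swap back. Do this $\Theta$ times.
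\end{proof}

This completes the definition of the steps. The words which ordinarily fill the reserved registers, the vacant waiting registers, the unused lanes and the adding rings are never affected by the contents of the memory.

\subsection{The next frame}\label{sub:frame}
We now describe the rule. Sites locate each other by summing estimates along the first shortest path. Whenever a choice is made, the site which makes it takes the first suitable option in a fixed order.

Apart from the uses of theorem \ref{thm:CV}, every choice below is among objects described by $R^{O(1)}$ bits, and it can be made in time $2^{R^{O(1)}}$. Since $R\le\log\log\nu$, the total time is less than $2^\nu$. On strings which are not reduced views, the algorithm is simply stopped in time.

Call a site $x$ \emph{sound} if, according to its estimates, the sites within $c_1R$ hops of $x$ come within $11D$ of every point of $B(x,1000D')$ outside some cube $Q$ of radius $10^5D$. The constant $c_1$ is fixed below.

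\begin{lem}\label{lem:chart}
A sound site $x$ can choose sites $\varphi_x(w)$, for $w\in B(x,800D')$, such that $|\varphi_x(w)-w|=O(D)$, and $\varphi_x(w)$ is within $O(1+|w-w'|/D)$ hops of $\varphi_x(w')$. The site $\varphi_x(x)$ is within $O(1)$ hops of $x$. If $y$ is also sound, then $\varphi_x(w)$ is within $O(1)$ hops of $\varphi_y(w)$ whenever both are defined.
\end{lem}

\begin{proof}
Move $w$ by $O(D)$ to a point outside $Q$, and let $\varphi_x(w)$ be a site within $12D$ of that point. Since $d\ge2$, two points $w,w'$ of $B(x,900D')\setminus Q$ are joined by a chain of $O(1+|w-w'|/D)$ points of $B(x,1000D')\setminus Q$, with consecutive points at distance at most $D$. Sites within $12D$ of consecutive points are adjacent. This proves the first claim.

A simple path from $x$ to a distant site leaves $Q$ after $O(1)$ hops, since $Q$ contains $O(1)$ sites. Its first site outside $Q$ can start a chain, which proves the second claim. For the third, pass through a point near $w$ which lies outside both exceptional cubes.
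\end{proof}

In particular there is a constant $c_2$ such that sound sites at distance at most $700D'$ are within $c_2R$ hops of each other. A \emph{candidate} is a sound site whose priority differs from that of every other site within $c_2R$ hops and within estimated distance $1000D'$.

Color a candidate $x$ by the set of triples $(i,j,b)$ with the following property: block $i$ of its priority has the bit $b$ in position $j$, and this is the first position where it differs from block $i$ of some site within $c_2R$ hops. If $x,y$ are distinct candidates within $700D'$, then some triple $(i,j,b)$ arises from comparing $x$ with $y$. It belongs to the color of $x$ and not to that of $y$. There are at most $2^{2r\nu}$ colors, and they are determined by reduced views.

Let $V^0$ be the set of candidates. For $j=1,\ldots,r$, join two sites of $V^{j-1}$ if either estimates their distance as less than $(2^j+\frac12)D$. Let $V^j$ be the maximal independent set given by theorem \ref{thm:CV}. By induction, the sites of $V^j$ are at mutual distances at least $2^jD$. So these graphs have degree $O(1)$, and their edges are $O(2^j)$ hops long. Put $V'=V^r$. Every candidate is within $\sum_j(2^j+1)D\le3D'$ of $V'$.

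Join two sites of $V'$ if either estimates their distance as at most $101D'$. The pairs of endpoint colors form a proper coloring of these edges. Theorem \ref{thm:CV} reduces it to the colors $2,\ldots,\Delta$, which define involutions $\pi'_i$. Each decision made so far depends on data within $O(R\log^*\nu)=o(\rho)$ hops. So each site can compute all the decisions within $O(R)$ hops of itself.

Step $j$ of $U\in V'$ begins at a step of level $n$ at which the clock of $U$ equals $jS$ modulo $2p'S$. This makes sense because $p'\le8p$, so that $2p'S$ divides $R^4$. It defines the times $t'(U,j)$.

By following a path, a site knows the timing of the clock of any site within $O(R)$ hops, with an error of $O(R)=o(p)$ steps. For an edge of the new graph from $U$ to $Y\ne U$, choose $\delta'$ so that $U$'s estimate of $t'(Y,j+\delta')-t'(U,j)$ lies in $[3.5\tau',4.5\tau')$. The true value is then in $[3\tau',5\tau']$. Thus $\FF'$ is a frame of level $n+1$, for every $\FF$ and every $\kappa$.

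\begin{proof}[Proof of proposition \ref{prop:sim}(b)]
Suppose neither alternative holds. Then every point of $B(z,1900D')$, outside one cube of radius $2\cdot10^4D$, is within $10D$ of $V$. Take such a point within $O(D)$ of $z$, and a site $x$ within $10D$ of it. The chain argument of lemma \ref{lem:chart} shows that $x$ is sound, provided that $c_1$ is a large enough constant. There are no equal priorities near $x$, so $x$ is a candidate. Hence $z$ is within $4D'$ of $V'$, and it is not bad.
\end{proof}

\subsection{Simulating the steps}\label{sub:tasks}
Each $U\in V'$ owns $1+32\Delta$ \emph{tasks}. Its main task stores its registers, other than the port registers, and performs its steps. Each of the other tasks looks after one of the eight words in one layer of the edge at one positive port of $U$.

The tasks of $U$ use only sites of $B(U,900D')$ which are within $O(R)$ hops of $U$. So at most $\Theta$ tasks use any given site. The site gives each of them a bank, one instruction per cycle, one pair in each mailbox ring which starts there, and one register in the mailbox of each adding ring.

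The owner plans a task in intervals of $20p$ of its own steps. The other sites know its clock with error $o(p)$, so they can place their actions inside the intended intervals. Every plan is periodic, with period dividing $R^4$. Each site involved recomputes the plan from its reduced view, and finds its current instruction from the clock of the owner.

Suppose a task is given pairs of sites at most $\ell$ hops apart, with each site in $O(1)$ pairs. Then it can move a word across every pair in $O(1)$ cycles. It splits the pairs into $O(1)$ matchings. For each matching, the senders swap their words into mailboxes, and the receivers swap them out on arrival.

The words in a task's registers and ring places which are not components of simulated words will be called \emph{idle}. Moves only permute the idle words of the task. In particular, a task can apply a gate to words at nearby sites by bringing them together, and then returning them to their registers.

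\emph{Storage.} Let $w_1,\ldots,w_S$ be the points of a planar square grid with corner $U$, with $R/a$ points on each side and spacing $hD$. Here $h$ is a large constant. The sites $\varphi_U(w_i)$ are distinct, and we call them the \emph{hosts} of $U$. They are within $O(R/a)$ hops of $U$.

Component $i$ of a port word is kept at host $i$. There are $O(p')=O(p)$ other registers. Their $i$th components are kept in the banks of $O(1)$ sites $\varphi_U(w)$ with $|w-w_i|\le hD/3$, leaving half of each bank for working space. There are enough such sites if $h$ is large.

The reduced view determines the move of the compiler, the value of $r'$, and the step numbers and delays of level $n+1$ modulo $2p'$. So it determines the sequence of gates which makes up each step of $U$. We carry these out one after another.

\emph{Head gates.} A basic gate acts on first components. A rotation is a rotation of the heads of the first two components, followed or preceded by an exchange of their bits in position $0$. A variable is a product of $O(1)$ head gates on first components, given by the move of the compiler. Each of these takes $O(1)$ cycles.

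\emph{Word gates.} An unconditional addition is done at all hosts in parallel, in $O(1)$ cycles.

For a conditional addition we use a spanning tree of the hosts, rooted at host $1$. Divide the grid into squares with $a^4$ points on each side. Take a comb in each square, and a comb on the corners of the squares. This tree has degree $O(1)$ and depth $O(R/a^5+a^4)=O(R/\ell)$. Its edges are $O(a^4)\le\ell$ hops long.

Pick an idle word $y_i$ at each host. Let $P$ add each $y_i$ to the corresponding words at its children, working down from the root. This is an invertible linear map which sends $(w,0,\ldots,0)$ to $(w,\ldots,w)$. So applying $P^{-1}$, adding $w$ to $y_1$, and applying $P$ adds $w$ to every $y_i$. Call this a broadcast of $w$.

Let $w$ be the first component of the conditioning register. At each host, perform the required addition conditioned on bit $0$ of $y_i$. Broadcast $w$, repeat the additions, and broadcast $w$ again. This performs the gate and restores the $y_i$, in $O(R/\ell)$ cycles.

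\emph{Displacement gates.} Let $v$ be a coordinate of $Y-U$, where $Y$ is a neighbor of $U$ in $\FF'$, and put $m=1024D'$. The gate adds $\pm v$ to a number modulo $R'm$, written at the beginning of the head of the first component. We treat $+v$; the other sign is the same. Write the number as $\alpha m+\beta$, with $0\le\beta<m$, so that $\alpha$ has $r'$ bits.

To add $v$ to $\beta$ modulo $m$, first rotate $\beta$ to the beginning of the head. Cut a path of $O(R)$ hops from $U$ to $Y$ into pieces of length $\ell$. Carry the word along the path, passing it through the adding ring of each piece. Then bring it back and undo the rotation. Call this operation $X$. It takes $O(R/\ell)$ cycles, and the reversed path gives $X^{-1}$.

Before applying $X$, we must add the carry to $\alpha$. Since $|v|<m/4$, the carry is $1$ exactly when $\beta$ begins with $11$ and $\beta+v\bmod m$ begins with $00$. It is $-1$ exactly when the reverse holds.

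Consider the first condition, and borrow two bits $f_1,f_2$. Let $G_1$ flip $f_1$ if $\beta$ begins with $11$. Let $G_2$ apply $X$, flip $f_2$ if $f_1=1$ and $\beta$ now begins with $00$, and apply $X^{-1}$. Then $G=(G_1G_2)^2$ flips $f_2$ exactly when the carry is $1$, and changes nothing else.

Let $\iota$ be an involution of $\alpha$. Apply $\iota$ if $f_2=1$, then $G$, then $\iota$ if $f_2=1$, then $G$. This applies $\iota$ exactly when the carry is $1$. The increment of $\alpha$ is the product of the involutions $\alpha\mapsto-\alpha$ and $\alpha\mapsto1-\alpha$. The carry $-1$ is treated in the same way. Altogether we use $O(1)$ operations $X^{\pm1}$ and $r^{O(1)}$ head gates.

\emph{Timing.} By \eqref{eq:size} at level $n+1$, a step of $U$ takes
$$O(R/\ell)+r^{O(1)}=O(R/a^5)$$
cycles. By \eqref{eq:par}, the time $\tau'$ equals $S/p=R/a^4$ cycles. So step $j$ is finished before $t'(U,j)+\tau'/2$. This is where the links are needed: at one hop per cycle, the step would take too long.

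\emph{Edges.} A word which leaves $U$ for $Y\ne U$ after step $j$ is transported between the times $t'(U,j)+2\tau'$ and $t'(U,j)+2.5\tau'$. Its $i$th component passes through the sites
$$\varphi_U\bigl(w_i+\tfrac kJ(Y-U)\bigr),\qquad k=0,\ldots,J,$$
and then goes to host $i$ of $Y$. Here the estimate of $Y-U$ is used, and $J=O(R/\ell)$ is so large that consecutive sites are within $\ell$ hops. For each $k$ these sites are distinct, so the transport takes $O(R/\ell)$ cycles. The word is therefore in place before the step of $Y$ which uses it. The return trip is the same. Words on loops stay at their hosts.

Thus the simulated registers follow a run $\xi'$ on $\FF'$.

\subsection{Streams, and the end of the proof}\label{sub:streams}
Each site at a distance between $1$ and $20R$ hops from $V'$ chooses its first port which leads closer to $V'$. This gives disjoint finite trees rooted at the sites of $V'$. The parent of a site is the root of its tree. It is within $20R\cdot200D=4000D'$ of the site. Distinct roots are at least $R/200$ hops apart, so the tree of $U$ contains all the hosts of $U$.

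Order the tree ports at each site cyclically. In both stream layers, connect the stream arriving at each tree port to the next tree port. This gives two closed tours of the tree. In the second layer, at one visit to each site, insert a passage along the loop from port $+1$ to port $-1$, and connect the opposite direction of this loop to itself. At $U$, exchange the two layers at one place. We obtain one closed route, which makes the first tour and then the second. All other streams are reflected, and so they also follow finite closed routes.

Suppose the whole route takes $N$ steps of $U$, and the first tour takes $N_1$. The second tour visits at least $S$ sites, so
\begin{equation}\label{eq:tour}
N-N_1\ge2pS\ge4S.
\end{equation}
Call the word which begins the first tour at step $m$ of $U$ (in level $n$) \emph{token} $m$.

After step $j$ of level $n+1$, the word $s_U(j)$ stays at the hosts until step $j+4$. Fix one visit of the first tour to each host, and use the clock of $U$ to assign distinct residues modulo $S$ to the hosts. At this visit, a token with the residue of host $i$ lies in a resting half-buffer once every $S$ steps. At such a moment between $t'(U,j)+\tau'$ and $t'(U,j)+3\tau'$, chosen periodically in $j$, the task which keeps $s_U(j)$ adds its $i$th component to the token. This completes the definition of the rule.

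\begin{proof}[Proof of the remaining parts of proposition \ref{prop:sim}]
Fix $\kappa$. The rounds of lemma \ref{lem:machine} then reduce to definite instructions. Every construction in section \ref{sub:tasks} is an identity between bijections of finitely many registers, valid for all contents. So, after replacing finite subcircuits by equal ones, the circuit outside the control registers splits into three parts:
\begin{enumerate}
\item the circuit of $\FF'$;
\item the idle and unused words, which form finite closed groups, each evolving by a periodic sequence of bijections;
\item the finite closed stream routes, to which components of the streams $s_U$ are added.
\end{enumerate}
The last two parts do not affect the first. Let $\zeta$ list the bits of each closed group and each route, at a fixed moment near time $0$. Then $\zeta$ and $\xi'$ are arbitrary, and they determine $\xi$. This is the required bijection.

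The contents of the registers at $x$ during $[t_1,t_2]$ are determined by three things. The first is the frame and the control run near $x$. For these there are boundedly many possibilities, by lemma \ref{lem:control}. The second is the state, shortly before $t_1$, of the boundedly many closed groups and routes which pass through $x$. The third is the record of $\xi'$, during a slightly longer interval, at the parent of $x$ and at the sites of $V'$ served by tasks whose words pass through $x$. These sites lie in $B(x,5000D')$. This proves (a). The same locality proves the statement on homoclinic runs.

For (c), let $x$ be in the tree of $U$, and let $q(m)$ be the word added to token $m$. There are integers $m_1,\ldots,m_S$, distinct modulo $S$, such that $q(m_i+jS)$ is component $i$ of $s_U(j)$. Moreover
\begin{equation}\label{eq:times}
-N_1\tau\le t(U,m_i+jS)-t'(U,j)\le3\tau'.
\end{equation}
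A token receives its addition during the first tour. It passes through the loop at $x$ during the second tour, and then becomes token $m+N$. So for some integer $m_0$,
$$q(m)=s_x(m+m_0)+s_x(m+m_0-N)\qquad(m\in\ZZ).$$
These formulas express $s_U$ as $\Phi s_x$, where $\Phi$ is a continuous surjective homomorphism. Its kernel consists of the sequences of period $N$. For fixed $s_U$, the $N$ words on the route at any given moment parametrize $\Phi^{-1}(s_U)$ bijectively, and these words are part of $\zeta$.

Finally, let $\chi$ be a nontrivial character of $\Gamma'$. By \eqref{eq:times}, its span as a character of the sequence $q$ is at least $\spn\chi-N_1\tau-3\tau'$. Substituting the formula for $q$ increases the span by exactly $N\tau$, since the extreme terms cannot cancel. By \eqref{eq:tour}, the result is at least $\spn\chi+\tau'$.
\end{proof}

\section{Entropy of CA over finitely generated groups}\label{sec:groups}

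Meyerovitch \cite{Mey} observed that over a countable group which is not finitely generated, every CA has zero or infinite topological entropy. Over a finite group every CA has entropy zero. He asked whether the dichotomy holds for some finitely generated group \cite[Question 6.3]{Mey}. The next theorem shows that the two cases just mentioned are the only ones. The proof is independent of the previous sections. It encodes a Lipschitz function by its increments, as in \cite{Coh}.

\begin{thm}\label{thm:groups}
Let $\GG$ be an infinite finitely generated group, and let $q\ge2$ be an integer. There is a CA over $\GG$ with topological entropy $\log q$.
\end{thm}

\begin{proof}
Let $\Sigma$ be a finite, symmetric, ordered generating set. The neighbors of $g$ are the cells $gs$, $s\in\Sigma$. A state is either an error symbol, or a triple $(w_{-1},w_0,w_1)\in\{1,\ldots,q\}^3$ together with numbers $\delta_s\in\{-1,0,1\}$, $s\in\Sigma$, of which at least one equals $1$.

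A cell $g$ is \emph{consistent} if neither it nor any neighbor holds the error symbol, and
$$w_0(gs)=w_{\delta_s(g)}(g)\qquad\text{for all }s\in\Sigma.$$
A consistent cell keeps its numbers $\delta_s$. It replaces its triple by $(w_0(g),w_1(g),w_1(gs))$, where $s$ is the first generator with $\delta_s(g)=1$. Every other cell takes the error symbol.

Let $F$ be a ball in the Cayley graph. Once an error appears in $F$, it fills $F$ within $|F|$ steps and stays there. Until an error appears, the triple at $g\in F$ at time $t$ is $(\alpha_g(t-1),\alpha_g(t),\alpha_g(t+1))$ for some sequence $\alpha_g$. Consistency says that $\alpha_{gs}(t)=\alpha_g(t+\delta_s(g))$. So one of these sequences, together with the numbers $\delta_s$, determines all the others except for boundedly many terms at each end. Allowing for the time of the first error, we get $N(F,t)\le C_F\,t\,q^t$. Hence the entropy is at most $\log q$.

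For the lower bound, take $g_n\to\infty$ such that $b(g)=\lim_n(|g_n|-|g^{-1}g_n|)$ exists for all $g$, where $|\cdot|$ is word length. Then $\delta_s(g)=b(gs)-b(g)$ lies in $\{-1,0,1\}$, and for each $g$ it equals $1$ for some $s$. Given $\alpha\in\{1,\ldots,q\}^\ZZ$, put $w_j(g)=\alpha(b(g)+j)$. All cells are consistent, and the CA acts on these configurations by shifting $\alpha$. So the entropy is at least $\log q$.
\end{proof}

\section{Concluding remarks and questions}

The automaton of theorem \ref{thm:main} leaves its background unchanged, so it is not ergodic. The clocks and priorities give further invariants at every level.

\begin{question}
Is there a surjective CA over $\ZZ^2$, with finite nonzero topological entropy, which is ergodic with respect to $\mu$?
\end{question}

Lemmas \ref{lem:upper} and \ref{lem:lower} bound the ratio $\htop(T)/h_\mu(T)$ in terms of $d$ alone. We do not know whether this ratio can be made equal to one.

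\begin{question}
Is there a surjective CA over $\ZZ^2$ with $0<h_\mu=\htop<\infty$?
\end{question}

Finally, the automata of theorem \ref{thm:groups} rely on a spreading error state, while section \ref{sec:sim} uses the geometry of $\ZD$.

\begin{question}
Which finitely generated groups carry a reversible CA with finite nonzero topological entropy? In particular, does the free group on two generators?
\end{question}

\end{document}
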